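\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A Short Proof of the Characterization of Egalitarian and Proportional Sharing Operators:\\ A Hybrid Solution Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An inefficient solution for cooperative games with transferable utility can be made efficient by splitting the residual equally or by rescaling the payoffs.
Funaki, Koriyama and Nakada (2025) characterize these two corrections as operators on the space of solutions.
This note derives both characterizations from one chain of four equalities, without first finding a functional form for the operator.
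The device is a \textit{hybrid solution}, which follows the benchmark at one game and is constant at all others.
One further use of efficiency handles nonpositive benchmark payoffs under proportional sharing, a case that the original argument does not reach.
\end{abstract}

\section{Introduction}
\subsection{Motivation and overview}

A rule for dividing the gains from cooperation may be attractive and yet hand out more or less than is available.
In cooperative games with transferable utility (TU-games), the usual remedies are egalitarian surplus sharing (ESS), which adds a common amount to all payoffs, and proportional sharing (PS), which multiplies them by a common factor.
The first has been applied to the Myerson value \citep{BKL2012}, and the second to the Banzhaf value \citep{BL1998}.

What singles out these remedies when the rule to be corrected is arbitrary?
\citet[Theorem 2]{FKN2025}, henceforth FKN, answer by imposing axioms on the operator that performs the correction.
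Their proof goes through a representation.
It attaches a function of two real variables to each player and each benchmark solution, identifies these functions across benchmarks, and evaluates the common function with the help of a constant solution.
The computation is made for ESS and then redone for PS.

We show that no representation is needed.
To find a player's payoff at a given game, keep the benchmark at that game, and at every other game pay everybody this player's benchmark payoff.
The resulting hybrid connects the given problem to a symmetric one, in which the axioms force equal division.
The same construction serves ESS and PS, for any number of players, and uses no lemma or outside result.

\subsection{Related literature}

The theorem is due to FKN, and theirs is the only earlier proof we know of.
We keep two of its ingredients: the constant solution, and the worth of the grand coalition in the auxiliary game.
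Our contribution is the hybrid, which replaces the representation step, together with the joint treatment of the two parts and the case of nonpositive payoffs.
Passing through an object that agrees in part with each of two others is a familiar way of using independence axioms in social choice, and we claim only its application here.

The axioms that compare different games come from \citet{FK2025}, who study a fixed benchmark.
FKN credit their technique to \citet{Casajus2015}, who derives proportional taxation from efficiency, symmetry and monotonicity.
Operators on spaces of rules were studied earlier for claims problems by \citet{TY2008} and \citet{HMO2012}.

Section \ref{sec:prelim} fixes notation.
Section \ref{sec:main} states the theorem, explains the argument and compares it with the original one.
Section \ref{sec:disc} records some by-products, and Section \ref{sec:conc} concludes.
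The complete proof is in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

The players form a set $N=\{1,\dots,n\}$.
A game is a function $v:2^N\to\mathbb{R}$ with $v(\emptyset)=0$.
We write $\mathcal{V}^N$ for the set of games, and $\mathcal{V}^N_+$ for the set of those with $\sum_{k\in N}v(\{k\})>0$.
A solution on either set is any map $f$ from that set to $\mathbb{R}^n$.
The solutions on $\mathcal{V}^N$ form the set $\mathcal{F}$.
The solutions on $\mathcal{V}^N_+$ whose total $\sum_{k\in N}f_k(v)$ is always positive form the set $\mathcal{F}_+$.

The \textit{surplus} of $f\in\mathcal{F}$ and the \textit{ratio} of $f\in\mathcal{F}_+$ at a game $v$ are
\[
s(f,v)=v(N)-\sum_{k\in N}f_k(v),
\qquad
r(f,v)=\frac{v(N)}{\sum_{k\in N}f_k(v)}.
\]
The two corrections of a benchmark $f$ are then given by
\begin{equation}\label{eq:rules}
ESS_i(f)(v)=f_i(v)+\frac{s(f,v)}{n},
\qquad
PS_i(f)(v)=r(f,v)\,f_i(v).
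\end{equation}

We use three axioms for a solution $\varphi$.
Throughout, axioms are quantified over all players and all games in the relevant set, $\mathcal{V}^N$ or $\mathcal{V}^N_+$.

\begin{itemize}
\item[] \textbf{Efficiency (E):} $\sum_{k\in N}\varphi_k(v)=v(N)$.

\item[] \textbf{$f$-Individualistic property for equal surplus ($f$-IES):}
$\varphi_i(v)=\varphi_i(w)$ whenever $f_i(v)=f_i(w)$ and $s(f,v)=s(f,w)$.

\item[] \textbf{$f$-Individualistic property for equal ratio ($f$-IER):}
$\varphi_i(v)=\varphi_i(w)$ whenever $f_i(v)=f_i(w)$ and $r(f,v)=r(f,w)$.
\end{itemize}
FKN call the last two \textit{situational} axioms.

\section{Characterization of efficient extension operators}\label{sec:main}

The following notion and the two axioms after it are those of FKN.

\begin{definition}
Let $\mathcal{D}$ be a subset of $\mathcal{F}$ (resp.\ $\mathcal{F}_+$).
An \textit{efficient extension operator} in $\mathcal{D}$ assigns to each $f\in\mathcal{D}$ a solution $\Phi(f)$ on $\mathcal{V}^N$ (resp.\ $\mathcal{V}^N_+$) that satisfies (E).\footnote{In the proportional case FKN write $\Phi:\mathcal{F}_+\to\mathcal{F}_+$. We do not require $\Phi(f)\in\mathcal{F}_+$, because for $n\ge2$ the set $\mathcal{V}^N_+$ contains games with $v(N)\le0$, at which an efficient solution cannot have a positive total. Dropping the requirement only strengthens the uniqueness claim. One could instead discard those games; Subsection \ref{sec:domains} covers that reading too.}
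\end{definition}

\begin{itemize}
\item[] \textbf{Equal treatment (ET):}
$\Phi_i(f)=\Phi_j(f)$ whenever $f\in\mathcal{D}$ and the functions $f_i$ and $f_j$ are identical.

\item[] \textbf{Equality for equal surplus (EES):}
$\Phi_i(f)(v)=\Phi_i(f')(v)$ whenever $f,f'\in\mathcal{D}$ satisfy $f_i(v)=f'_i(v)$ and $\sum_{k\in N}f_k(v)=\sum_{k\in N}f'_k(v)$.
\end{itemize}

\begin{theorem}[\citealt{FKN2025}]\label{thm}
\leavevmode
\begin{itemize}
\item[(1)] $ESS$ is the unique efficient extension operator $\Phi$ in $\mathcal{F}$ such that (ET) and (EES) hold and every $\Phi(f)$ satisfies ($f$-IES).

\item[(2)] $PS$ is the unique efficient extension operator $\Phi$ in $\mathcal{F}_+$ such that (ET) and (EES) hold and every $\Phi(f)$ satisfies ($f$-IER).
\end{itemize}
\end{theorem}

Here is the idea of the proof in Appendix \ref{app}.
(EES) lets us change the solution while holding the game fixed, and the situational axiom lets us change the game while holding the solution fixed.
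Given $f$, $v$ and $i$, let $c$ always pay everybody $f_i(v)$, and let the hybrid $g$ equal $f$ at $v$ and $c$ elsewhere.
Take a second game $w$ in which the grand coalition is worth $n$ times the payoff that \eqref{eq:rules} prescribes for $i$.
Player $i$'s corrected payoff is then unchanged along the path
\[
(f,v)\ \longrightarrow\ (g,v)\ \longrightarrow\ (g,w)\ \longrightarrow\ (c,w),
\]
and at the end of the path it is $w(N)/n$.

Besides being shorter, the proof settles two points that FKN pass over.
First, in part (2), the constant solution lies in $\mathcal{F}_+$ only if $f_i(v)>0$, so players with $f_i(v)\le0$ need a separate step.
Second, FKN identify their representing functions across benchmarks by (EES), which compares two solutions at the \textit{same} game, and then use the identification for $f$ and $c$ at \textit{different} games.
A third solution is needed to link the two.
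In fact, the following example shows that no proof can manage with only one solution besides $f$.
It is not used in the proof of Theorem \ref{thm}.

\begin{example}\label{ex}
Let $n\ge2$, and let $f$ be constantly equal to $x=(1,\dots,n-1,n+1)$.
The coordinates of $x$ are positive and distinct, and none equals their mean.
Take any $h$ in $\mathcal{F}$ (resp.\ $\mathcal{F}_+$), and let $\Psi$ be $ESS$ (resp.\ $PS$).
We construct an operator $\Phi$ in $\mathcal{D}=\{f,h\}$ that satisfies all the axioms and has $\Phi(f)=\Psi(f)+\alpha$, where $\alpha\in\mathbb{R}^n$ is nonzero and $\sum_{k}\alpha_k=0$.
Adding such a vector preserves (E) and the situational axiom, and (ET) is vacuous for $f$.

If $h_1=\dots=h_n$, take any such $\alpha$ and put $\Phi(h)=\Psi(h)$.
Then (ET) holds for $h$.
The premise of (EES) never holds between $f$ and $h$, as it would make some $x_i$ equal to the mean of $x$.

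Otherwise, the relation $h_j=h_k$ splits $N$ into at least two classes, so $\alpha$ can be chosen constant on each class.
Put $\Phi(h)=\Psi(h)+\alpha$.
Then (ET) holds by the choice of $\alpha$, and (EES) holds because both outputs are shifted by the same vector.
\end{example}

A second game is also unavoidable for $n\ge2$.
The situational axiom says nothing at a single game, and equal division, $\Phi_i(f)(v)=v(N)/n$, satisfies the other axioms.
Thus the path above uses as few solutions and as few games as possible.

\section{Discussions}\label{sec:disc}

A direct proof makes it easy to see which assumptions are used.
In this section $n\ge2$, and the notation is that of Appendix \ref{app}.

\subsection{Other classes of games}\label{sec:domains}

All that the proof asks of the class of games is that it contain some $w\neq v$ with $w(N)=nt$.
There are infinitely many additive games with any given $w(N)$.
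Hence part (1) holds for solutions defined on any class that includes the additive games, such as the superadditive, convex or balanced games.
Part (2) holds on any class of games with $v(N)>0$ that includes the additive games of positive worth, since $a>0$ then implies $t>0$.
One such class is $\{v\in\mathcal{V}^N_+\mid v(N)>0\}$, on which every efficient solution has a positive total.

\subsection{Cohesive efficiency}

FKN (Appendix B) also treat the variant in which $v(N)$ is replaced, in (E), the surplus and the ratio, by $M(v)=\max_{\mathcal{P}}\sum_{S\in\mathcal{P}}v(S)$, where $\mathcal{P}$ ranges over the partitions of $N$.
Our proof applies after the same replacement if $w\ne v$ is taken to be an additive game with $w(N)=nt$, for then $M(w)=nt$.
In part (2) we have $M(v)\ge\sum_k v(\{k\})>0$, so $a>0$ gives $t>0$ and $w\in\mathcal{V}^N_+$.

\section{Concluding remarks}\label{sec:conc}

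Both characterizations rest on one feature of the domain: a benchmark can be redefined away from a given game and remain admissible.
Example \ref{ex} shows that they can fail on domains without this feature.
It would be interesting to determine which restricted families of benchmarks, such as families of linear solutions, still support them.

\bigskip
\begin{center}
{\Large\bf Appendix}
\end{center}
\appendix

\section{Proofs in Section \ref{sec:main}}\label{app}

\begin{proof}[Proof of Theorem \ref{thm}]
The payoffs in \eqref{eq:rules} add up to $v(N)$.
Each is obtained from $f_i(v)$ and the surplus (resp.\ ratio) by a formula that is the same for all $i$, $f$ and $v$.
Hence $ESS$ and $PS$ satisfy their axioms.

Conversely, let $\Phi$ satisfy the axioms of (1) (resp.\ (2)).
Since (E) settles the case $n=1$, let $n\ge2$.
Fix $f$, $v$ and $i$, and put $a=f_i(v)$ and $t=ESS_i(f)(v)$ (resp.\ $t=PS_i(f)(v)$).
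In part (2), suppose for now that $a>0$.

Choose a game $w\neq v$ in $\mathcal{V}^N$ (resp.\ $\mathcal{V}^N_+$) with $w(N)=nt$; for instance, let $w(S)=v(S)+1$ for $\emptyset\ne S\subsetneq N$.
Let $c$ be the solution constantly equal to $(a,\dots,a)$, and let $g$ equal $f$ at $v$ and $c$ at every other game.
Both belong to $\mathcal{F}$ (resp.\ $\mathcal{F}_+$).
We have $g_i(v)=a=g_i(w)$ and, by \eqref{eq:rules},
\[
s(g,w)=nt-na=s(g,v)
\qquad
\Bigl(\text{resp. } r(g,w)=\frac{nt}{na}=r(g,v)\Bigr).
\]
Applying in turn (EES) at $v$, the situational axiom for $g$, (EES) at $w$, and (ET) with (E), we obtain
\[
\Phi_i(f)(v)=\Phi_i(g)(v)=\Phi_i(g)(w)=\Phi_i(c)(w)=\frac{w(N)}{n},
\]
which is $t$.
This proves (1), and it proves (2) for every benchmark, game and player with a positive benchmark payoff.

It remains to treat $a\le0$ in (2).
Put $T=\sum_{k\in N}f_k(v)>0$, and let $f'$ always pay $a$ to player $i$ and $(T-a)/(n-1)>0$ to each other player.
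Its total is $T$, so $f'\in\mathcal{F}_+$.
By (EES), then (E) and the positive case applied to the other players,
\[
\Phi_i(f)(v)=\Phi_i(f')(v)=v(N)-\frac{T-a}{T}\,v(N)=\frac{a}{T}\,v(N)=t.\qedhere
\]
\end{proof}

\end{document}
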